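\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\reg}{\mathrm{reg}}

\begin{document}
\title{On the second Betti number of singular symplectic varieties\\ with a Lagrangian fibration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a primitive symplectic variety of dimension $2n$ with a Lagrangian
fibration has $b_2\le 12n+16$, with no condition on its singularities, on the base
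or on the fibres. We also show that $2n$ can be replaced by the dimension of any
symplectic leaf which is not a point.
\end{abstract}

\section*{Introduction}

A primitive symplectic variety is a normal projective variety $X$ with rational
singularities and $H^1(X,\cO_X)=0$, such that $H^0(X_{\reg},\Omega^2)$ is spanned by
a symplectic form $\sigma$. The symplectic factors in the decomposition theorem for
klt varieties with trivial canonical class \cite{HP19} are of this kind. Their locally
trivial deformations depend on $b_2(X)-2$ parameters \cite{BL22}, and a basic problem
is to bound $b_2(X)$ in terms of the dimension (see \cite{Be11} for manifolds). The
value $24$ is reached by O'Grady's tenfold \cite{Ra08} and by singular examples
\cite{LLX24,Ca26}. We know of no larger value.

For manifolds the problem is now well understood. Guan \cite{Gu01} treated dimension
four. After Engel and Mauri proved the SYZ conjecture \cite{EM26}, Fu, Wang and Zheng
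used Lagrangian fibrations to obtain a linear bound \cite{FWZ26a} and then the sharp
bound in high dimension \cite{FWZ26b}. Sixfolds are treated in \cite{FWWZ26}, and a
classification of the manifolds with $b_2\ge5$ is announced in \cite{EMa26}.

Much less is available for singular varieties. Fu and Menet \cite{FM21} extended
Guan's bound to fourfolds with quotient singularities. Engel, Filipazzi, Greer, Mauri
and Svaldi \cite{EFGMS25} proved that the varieties of a given dimension with a
Lagrangian fibration form finitely many locally trivial deformation classes. This
bounds their second Betti numbers, but gives no value for the bound.

Here we give an explicit bound in every dimension (Theorem \ref{main}). When the
singular locus has a stratum of positive dimension, we give a bound which depends only
on that stratum (Theorem \ref{leaf}). The table compares these bounds with the
earlier ones; the last two rows assume a Lagrangian fibration.
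\[
\begin{array}{|l|c|c|c|}
\hline
X & \dim X=2n & b_2(X)\le & \\
\hline
\text{quotient singularities} & 4 & 23 & \text{\cite{Gu01,FM21}}\\
\hline
\text{smooth} & 6 & 23 & \text{\cite{FWWZ26}}\\
\hline
\text{smooth} & \ge 10 & 8n+13 & \text{\cite{FWZ26a}}\\
\hline
\text{smooth} & \ge 20 & 23 & \text{\cite{FWZ26b}}\\
\hline
\text{any singularities} & \text{any} & 12n+16 & \text{Theorem \ref{main}}\\
\hline
\text{with a leaf of dimension } 2m>0 & \text{any} & 12m+16 & \text{Theorem \ref{leaf}}\\
\hline
\end{array}
\]
By \cite[Corollary A.3]{EFGMS25}, both theorems extend to compact K\"ahler primitive
symplectic varieties having a locally trivial deformation with a Lagrangian fibration.
The singular SYZ conjecture predicts such a deformation whenever $b_2\ge5$. We do not
prove that conjecture, and we do not expect our constants to be optimal.

As in \cite{FWZ26a,FWZ26b}, we embed the transcendental part of $H^2(X)$ in the
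parabolic cohomology of a rational curve in the base. There the base is $\PP^n$, the
curve is a general line, and the dimension of the parabolic cohomology is computed
from the local monodromies. When $X$ is singular the base may be singular too, and a
rational curve of small degree may pass through its singular points. We have no
control over the monodromy at those points. We avoid the difficulty by proving that
the base does not move when $X$ is deformed. The bad points of the curve then stay
fixed, and it is enough to count the points which move.

\section{$b_2(X)\le 12n+16$}

Let $X$ be a primitive symplectic variety of dimension $2n$. A Lagrangian fibration
is a surjective morphism $\pi:X\to B$ with connected fibres onto a normal projective
variety with $0<\dim B<2n$. We use the following known facts.

\begin{enumerate}[(A)]
\item The base $B$ is a $\Q$-factorial klt variety of dimension $n$ and Picard number
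one. Every component of every fibre is a Lagrangian subvariety of dimension $n$, and
the general fibre is an abelian variety contained in $X_{\reg}$
(\cite[Theorem 3]{Sc20}, \cite[Theorem 2.8]{KL25}).

\item The iterated singular loci divide $X$ into finitely many smooth connected
strata, the symplectic leaves. The normalization of the closure of a leaf has
symplectic singularities, and its symplectic form is the pull-back of $\sigma$
\cite[\S2]{Ka06}. Functions pulled back from $B$ Poisson commute, so the image in $B$
of a leaf of dimension $2m$ has dimension at most $m$.

\item Let $\ell$ be the pull-back of an ample class on $B$, and let $h$ be an ample
class on $X$. Let $T\subset H^2(X,\Q)$ be their orthogonal complement for the
Beauville--Bogomolov form. It is nondegenerate, of dimension $t=b_2(X)-2$. There are
a projective locally trivial deformation $\cX\to S$ of $X$ over a polydisc of
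dimension $t-2$, and an $S$-morphism $\Pi:\cX\to\cB$ onto a projective family, whose
fibres $\pi_s:X_s\to B_s$ are Lagrangian fibrations deforming $\pi$. The period map
$s\mapsto[\sigma_s]$ is an open embedding of $S$ in the quadric of $\PP(T_\C)$
(\cite{BL22}, \cite[Appendix A]{EFGMS25}).
\end{enumerate}

By \emph{shrinking $S$} we mean replacing it by a smaller polydisc, possibly with a
different centre, and replacing $X$ by the new central fibre. This changes neither $n$
nor $b_2$. In this way we can assume that $\cB$ is normal and flat over $S$.

\begin{thm}\label{main}
If a primitive symplectic variety $X$ of dimension $2n$ has a Lagrangian fibration,
then $b_2(X)\le 12n+16$.
\end{thm}

A $\Q$-factorial terminalization of $X$ is primitive symplectic and inherits the
fibration, and its second cohomology contains that of $X$ \cite{BL22}. So for the rest
of this section we assume that $X$ is terminal. Then $\Sing X$ has codimension at
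least four \cite{Na01}, and the same holds for every $X_s$. By (B), the complement of
\[
B^\circ=B_{\reg}\setminus\pi(\Sing X)
\]
has codimension at least two in $B$. Over $B^\circ$ the map $\pi$ is a flat projective
Lagrangian fibration between smooth varieties, and Matsushita's theorem (\cite{Ma05};
see \cite{Sch23} for noncompact bases) gives
\begin{equation}\label{matsushita}
R^i\pi_*\cO_X|_{B^\circ}\simeq\Omega^i_{B^\circ}.
\end{equation}
Let $U\subset B^\circ$ be the open set over which $\pi$ is smooth, and let
$V=R^1\pi_*\Q|_U$. Let $\Delta$ be the sum of the prime divisors of $B$ around which
$V$ has nontrivial monodromy. A subscript $s$ denotes the same objects for $\pi_s$.

Three propositions go into the proof. The first says that the period of $X_s$ is
locally determined by the position of the singular fibres over a single curve.

\begin{prop}\label{curve}
Suppose $b_2(X)>3n+3$. Let $\cC\to S$ be a smooth projective family of connected
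curves. Let $f:\cC\to\cB$ be an $S$-morphism such that each $f_s$ is nonconstant and
its image meets $U_s$. After shrinking $S$, the following hold.
\begin{enumerate}[a)]
\item The local system $f_s^*V_s\otimes\C$ is not unitary.
\item Suppose that $\cC=C\times S$, and let $Z\subset C$ be a finite set. If, for
every $s$, there are at most $k$ points of $C\setminus Z$ at which $f_s^*V_s$ has
nontrivial monodromy, then $b_2(X)-4\le k$.
\end{enumerate}
\end{prop}

The second bounds the discriminant, whatever the type of the polarization.

\begin{prop}\label{degree}
Let $\Gamma\subset B^\circ$ be a smooth connected projective curve which meets $U$ and
has smooth preimage in $X$. Let $r$ be the number of points of $\Gamma$ at which
$V|_{\Gamma\cap U}$ has nontrivial monodromy. Then $r\le-12K_B\cdot\Gamma$. If
$V_\C|_{\Gamma\cap U}$ is not unitary, then $-K_B\cdot\Gamma>0$.
\end{prop}

The third says that a Fano base does not deform with $X$.

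\begin{prop}\label{rigid}
If $-K_B$ is ample, then $H^1(B,T_B)=0$, and $\cB\simeq B\times S$ over a neighbourhood
of the centre of $S$.
\end{prop}

We first deduce the theorem and then prove the propositions in order.

\medskip\noindent{\em Proof of Theorem \ref{main}.}
We may assume $b_2(X)>3n+3$. By Bertini's theorem, a general very ample complete
intersection curve in $B$ satisfies the hypotheses of Proposition \ref{degree}. It
extends to a family of curves $\Gamma_s\subset B_s$ which satisfy them for small $s$.
By Proposition \ref{curve} a) and Proposition \ref{degree}, we have
$-K_{B_s}\cdot\Gamma_s>0$ for some $s$. We take this $s$ as the centre of $S$. Then
$-K_B$ is ample by (A), and by Proposition \ref{rigid} we may assume $\cB=B\times S$.

Fix $s$. A general complete intersection curve $\Gamma$ meets $\Delta_s$ transversally
at general points of its components. Proposition \ref{degree} therefore gives
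$\Delta_s\cdot\Gamma\le-12K_B\cdot\Gamma$. Since $B$ is $\Q$-factorial of Picard number
one, the same inequality holds for every curve in $B$.

We now use the optimal form of bend-and-break \cite[Theorem 1.1]{JLR25}. It says that
if $\Gamma\subset B_{\reg}$ is a curve with $K_B\cdot\Gamma<0$ and $H$ is nef, then
every point of $\Gamma$ lies on a rational curve $R$ with
\[
H\cdot R\le(n+1)\frac{H\cdot\Gamma}{-K_B\cdot\Gamma}.
\]
Taking $H=-K_B$, we find a rational curve $R$ which meets $U$ and has
$-K_B\cdot R\le n+1$. For small $s$ it meets $U_s$, and
\begin{equation}\label{count}
\Delta_s\cdot R\le 12(n+1).
\end{equation}

Let $f:\PP^1\to B$ be the normalization of $R$. The finite set $Z=f^{-1}(\Sing B)$
does not depend on $s$. Let $p\notin Z$ be a point at which $f^*V_s$ has nontrivial
monodromy. Since $B$ is smooth at $f(p)$, the local fundamental group of $U_s$ at
$f(p)$ is generated by loops around the divisorial components of $B\setminus U_s$. One
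of these loops must act nontrivially, so $f(p)\in\Delta_s$. As $\Delta_s$ is Cartier at
$f(p)$, the point $p$ has coefficient at least one in the effective $\Q$-divisor
$f^*\Delta_s$. By (\ref{count}) there are at most $12(n+1)$ such points, and
Proposition \ref{curve} b) gives $b_2(X)-4\le12(n+1)$.\qed

\medskip\noindent{\em Proof of Proposition \ref{curve}.}
Let $\gamma_s\in\mathfrak{so}(T_\C)$ act by $1,0,-1$ on $T_s^{2,0},T_s^{1,1},T_s^{0,2}$.
We claim that
\begin{equation}\label{span}
\text{the operators }\gamma_s,\ s\in S,\text{ span }\mathfrak{so}(T_\C).
\end{equation}
Under the isomorphism $\mathfrak{so}(T_\C)\simeq\wedge^2T_\C$, the operator $\gamma_s$
is a nonzero multiple of $\sigma_s\wedge\overline\sigma_s$. A bilinear form which
vanishes on all pairs $(\sigma_s,\overline\sigma_s)$ vanishes on all pairs
$(\sigma_s,\overline\sigma_{s'})$, since the first entry is holomorphic and the second
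is antiholomorphic. The vectors $\sigma_s$ span $T_\C$ by (C), so the form is zero.
This proves (\ref{span}), which also holds after any shrinking of $S$. In particular,
a nonzero linear map out of $T_\C$ which is independent of $s$, and respects Hodge
decompositions for every $s$, is injective.

After shrinking $S$, the points of $\cC$ not mapped to $U_s$ lie in a nonempty disjoint
union $\Sigma$ of sections. Let $j:C^\circ_s=C_s\setminus\Sigma\to C_s$ be the
inclusion, let $Y_s=X_s\times_{B_s}C^\circ_s$, and put $W=f_s^*V_s\otimes\C$. Since $S$
is contractible, the underlying topological objects do not depend on $s$, and we omit
the subscript when only they are involved.

As $C^\circ$ is affine, the Leray spectral sequence identifies $H^1(C^\circ,W)$ with the
kernel of the restriction from $H^2(Y,\C)$ to a fibre. Each $\sigma_s$ vanishes on the
fibres, so pull-back defines a map $\rho:T_\C\to H^1(C^\circ,W)$. For every $s$ it is a
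morphism of mixed Hodge structures. Its image therefore lies in the weight two part,
which is the pure Hodge structure $H^1(C,j_*W)$ \cite[\S\S13--15]{Zu79}.

The map $\rho$ is nonzero. Indeed, the image of $Y_s$ in $X_s$ has dimension $n+1$, so
it is not isotropic. Hence $\sigma_s$ pulls back to a nonzero holomorphic form on a
smooth compactification of $Y_s$, and such a form has nonzero class on every dense
Zariski open subset.

We next apply Deligne's theorem \cite[Proposition 1.13]{De87}. The local system $W$ is a
direct sum of isotypic parts $M\otimes L$, where $L$ is irreducible and $M$ is a vector
space. For each $s$, the local system $L$ carries a polarizable complex variation of
Hodge structure, unique up to a shift of the grading. The space $M$ carries a Hodge
grading for which the decomposition is one of variations. Choose an isotypic part on
which $\rho$ has nonzero projection, and put $H=H^1(C,j_*L)$. By (\ref{span}), this
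projection is an injection
\[
\iota:T_\C\hookrightarrow M\otimes H,
\]
and it respects the Hodge gradings for every $s$. Note that $\dim M\le2n$.

We prove that $L$ is not unitary, which gives a). Suppose that it is. Then $L$ has a
single Hodge component, so $H$ has at most two. Choose grading operators
$\alpha_s\in\mathfrak{gl}(M)$ and $\beta_s\in\mathfrak{gl}(H)$, shifted by scalars so
that $\iota$ intertwines $\gamma_s$ with $\alpha_s\otimes1+1\otimes\beta_s$. Let
$\mathfrak g\subset\mathfrak{gl}(M)\times\mathfrak{gl}(H)$ be the Lie algebra generated
by the pairs $(\alpha_s,\beta_s)$. It preserves $\iota(T_\C)$, and by (\ref{span}) it
surjects onto $\mathfrak{so}(T_\C)$. The latter is simple, because $t>3n+1\ge4$. So the
ideal $\mathfrak k=\ker(\mathfrak g\to\mathfrak{gl}(M))$ maps either to zero or onto
$\mathfrak{so}(T_\C)$.

In the first case $\mathfrak{so}(T_\C)$ is a quotient of a subalgebra of
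$\mathfrak{gl}(M)$. Then $t(t-1)/2\le4n^2$, which contradicts $t>3n+1$. In the second
case, fix $s$ and choose an eigenvector $\xi\in M^*$ of the transpose of $\alpha_s$ such
that $c=(\xi\otimes1)\circ\iota:T_\C\to H$ is nonzero. The map $c$ commutes with
$\mathfrak k$. Its kernel is thus stable under $\mathfrak{so}(T_\C)$, so $c$ is
injective. On the other hand $c\circ\gamma_s=(a+\beta_s)\circ c$, where $a$ is the
eigenvalue of $\xi$. Hence $\beta_s$ has three distinct eigenvalues, a contradiction.

It remains to prove b). As $L$ is not unitary, it has at least two Hodge components.
Since $W$ has only two, $M$ has a single one, which we place in degree zero. After
shrinking $S$, each section in $\Sigma$ is either constant with value in $Z$, or avoids
$Z$. Let $p_1,\dots,p_{k'}$ be the sections which avoid $Z$ and have nontrivial
monodromy. Then $k'\le k$.

Suppose $\dim S>k$. Then all the $p_i$ are constant on some disc $D\subset S$. Let $Z'$
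be the union of $Z$ and these constant values. Over $D$, the local system $L$ extends
across the remaining sections, so it is pulled back from a local system on
$C\setminus Z'$. By the uniqueness in Deligne's theorem, the variations on $L$ given by
two points of $D$ agree outside a finite subset of $C$. The Hodge structure on
$M\otimes H$ is therefore constant along $D$. Since $\iota$ is injective, $[\sigma_s]$ is
constant along $D$ as well. This contradicts (C), so $b_2(X)-4=\dim S\le k$.\qed

\medskip\noindent{\em Proof of Proposition \ref{degree}.}
Let $g:\pi^{-1}(\Gamma)\to\Gamma$ be the restriction of $\pi$. The sheaves
(\ref{matsushita}) are locally free, so they commute with base change, and
$R^1g_*\cO\simeq\Omega^1_B|_\Gamma$. By \cite[Theorem 2.6]{Ko86}, the sheaf $R^1g_*\cO$
is the quotient $\mathrm{gr}^0_F$ of the Deligne extension of $V$ whose residues have
eigenvalues in $[0,1)$. Choose a finite cover $\Gamma'\to\Gamma$, of degree $\kappa$,
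on which all local monodromies become unipotent. Let $\kappa\lambda$ be the degree of
the canonical extension of the Hodge bundle $F^1$ on $\Gamma'$. Comparing the two
extensions gives
\begin{equation}\label{height}
-K_B\cdot\Gamma=\lambda+\sum_{p\in\Gamma}a_p,
\end{equation}
where $a_p\ge0$ is the sum of the eigenvalues of the residue at $p$ on $\mathrm{gr}^0_F$.
By Griffiths' curvature formula $\lambda\ge0$, and $\lambda=0$ only if the Hodge
decomposition is flat. In that case $V_\C|_{\Gamma\cap U}$ is unitary. This proves the
second assertion.

Suppose that the monodromy at $p$ has an eigenvalue $\zeta\ne1$. The conjugates of the
root of unity $\zeta$ are also eigenvalues. As $1-\zeta$ is a nonzero algebraic integer,
we may choose $\zeta$ with $|1-\zeta|\ge1$. By the polarization, one of $\zeta$ and
$\zeta^{-1}$ occurs on $\mathrm{gr}^0_F$. Hence $a_p\ge1/6$.

In view of (\ref{height}), it is now enough to prove that $\lambda\ge r_u/12$, where
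$r_u$ is the number of points with nontrivial unipotent monodromy. We need two lemmas.

Consider a lattice $\Lambda$ with an integral symplectic form $\psi$, underlying a
polarized variation of weight one on a punctured curve. If a local monodromy $1+N$ is
unipotent, then $N^2=0$ and the symmetric form $\psi(Nx,y)$ is semidefinite. Put
\[
Q(x)=|\psi(Nx,x)|,\qquad
I(\Lambda,N)=\int_{\Lambda_\R/\Lambda}\ \min_{x\in\Lambda}Q(x+a)\,da,
\]
where $da$ is the invariant probability measure. The first lemma is a function field
form of the height inequalities of Autissier \cite{Au06} and de Jong and Shokrieh
\cite{dJS22}. We include a direct proof.

\begin{lem}\label{theta}
Suppose that $\psi$ is unimodular on $\Lambda$ and that all the local monodromies
$1+N_p$ are unipotent. Then the canonical extension of $F^1$ to the compact curve has
degree at least $\sum_pI(\Lambda,N_p)$.
\end{lem}

\begin{proof}
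Let $2l$ be the rank of $\Lambda$. For $a,b\in\R^l$ and $\tau$ in the Siegel space, put
\[
\theta_{a,b}(\tau)=\sum_{x\in\Z^l}
\exp\bigl(\pi i\,{}^t(x+a)\tau(x+a)+2\pi i\,{}^t(x+a)b\bigr),
\]
\[
\Phi(\tau)=2\int_{[0,1]^{2l}}\log|\theta_{a,b}(\tau)|\,da\,db.
\]
The function $\Phi$ is finite and plurisubharmonic. The symplectic group acts on the
characteristics $(a,b)$ modulo $\Z^{2l}$ by measure preserving affine maps. So the theta
transformation formula shows that $\Phi$ transforms like the logarithm of the absolute
value of a modular form of weight one. Composing $\Phi$ with local period matrices, we
obtain subharmonic functions which patch like $\log|u|$ for a section $u$ of $\det F^1$.

Near a puncture $p$, with coordinate $z$, choose a symplectic basis such that
\[
\tau(z)=\frac{\log z}{2\pi i}\,Q_p+\tau_0(z).
\]
Here $\tau_0$ is holomorphic at $0$, and $Q_p$ is the matrix of the form $Q$ on the
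quotient of $\Lambda$ by a Lagrangian sublattice of $\ker N_p$. The corresponding frame
of $\det F^1$ generates the canonical extension, and $\operatorname{Im}\tau_0(0)$ is
positive on $\ker Q_p$. Hence there are constants $y_0$ and $\varepsilon>0$ such that,
for small $z$,
\[
\operatorname{Im}\tau(z)\ge
\Bigl(\frac{1}{2\pi}\log\frac1{|z|}-y_0\Bigr)Q_p+\varepsilon\,\mathrm{Id}.
\]
It follows that $|\theta_{a,b}(\tau(z))|^2\le K\,|z|^{\min_xQ_p(x+a)}$, with a constant
$K$ independent of $a$ and $b$. Integrating, we get
\[
\Phi(\tau(z))\le I(\Lambda,N_p)\log|z|+O(1).
\]
Thus $\Phi\circ\tau$ extends subharmonically across $p$, and its Riesz measure has mass
at least $I(\Lambda,N_p)$ at $p$. The Riesz measures of the local functions glue to a
positive measure of total mass $\deg F^1$, and the lemma follows.
\end{proof}

To remove the hypothesis on $\psi$ we use Zarhin's trick \cite{Za85}, which is also used
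for abelian fibrations in \cite{EFGMS25}. The constant $12$ requires an additional
condition modulo $4$.

\begin{lem}\label{zarhin}
The local system $V^{\oplus8}$ on $\Gamma\cap U$ contains an invariant lattice $\Lambda'$
on which $\psi^{\oplus8}$ is unimodular, such that $I(\Lambda',N)\ge2/3$ for every
nontrivial unipotent local monodromy $1+N$.
\end{lem}

\begin{proof}
Let $\Lambda$ be maximal among the invariant lattices of $V$ on which the polarization
$\psi$ is integral. Let $d$ be the exponent of $\Lambda^\vee/\Lambda$. It is squarefree:
if $p^2\mid d$, then $\psi$ is integral on the larger invariant lattice
$\Lambda+(d/p)\Lambda^\vee$. We can therefore choose a positive integer $\nu$ with
\[
\nu\equiv-1\pmod d,\qquad \nu\equiv1\pmod 4.
\]
Multiplication by an integral quaternion of norm $\nu$ gives an integral $4\times4$
matrix $A$ with ${}^tAA=\nu\,\mathrm{Id}$. Set
\[
\Lambda'=\{(x,y)\in(\Lambda^\vee)^4\oplus(\Lambda^\vee)^4:\ y-Ax\in\Lambda^4\}.
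\]
This lattice is invariant. The form $\psi^{\oplus8}$ is integral on it, because $d$
divides $1+\nu$. It contains $\Lambda^8$ with index $|\Lambda^\vee/\Lambda|^4$, so it is
unimodular.

The form $Q$ makes $\Lambda'/\ker N$ a positive definite integral lattice of rank
$w=8\operatorname{rk}N$. The number $I=I(\Lambda',N)$ is the mean of $Q$ over its Voronoi
cell, whose volume is at least one. Jensen's inequality gives
\[
\exp(-\pi e\,I)\le\int_{\R^w}\exp(-\pi e|y|^2)\,dy=e^{-w/2},
\]
so $I\ge w/(2\pi e)$. If $\operatorname{rk}N\ge2$, this exceeds $2/3$.

Suppose $\operatorname{rk}N=1$. Write $Nx=\pm c\,\psi(\delta,x)\delta$, with $c>0$ and
$\delta$ primitive in $\Lambda$. Then $\psi(\delta,\Lambda^\vee)=\Z$ and
$\psi(\delta,\Lambda)=u\Z$ for a positive divisor $u$ of $d$. Since $N$ preserves
$\Lambda$, the number $cu$ is a positive integer. Applying $\psi(\delta,\cdot)$ to each
component identifies $\Lambda'/\ker N$ with
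\[
P=\{(a,b)\in\Z^4\oplus\Z^4:\ b-Aa\in u\Z^4\},
\]
and identifies $Q$ with $cu$ times the form $(|a|^2+|b|^2)/u$. This last form is integral
on $P$, and it is unimodular because $P$ has index $u^4$ in $\Z^8$.

It is also odd. Let $v$ be a standard basis vector of $\Z^4$. If $u$ is odd, the vector
$(0,uv)$ has odd square $u$. If $u$ is even, then $u\equiv1+\nu\equiv2\pmod4$, and
$(v,Av)$ has odd square $(1+\nu)/u$. The only odd positive definite unimodular lattice of
rank eight is $\Z^8$. Hence $I=cu\cdot8/12\ge2/3$.
\end{proof}

We apply Lemma \ref{theta} to the pull-back of $\Lambda'$ to $\Gamma'$. Its Hodge bundle
has degree $8\kappa\lambda$. Ramification of index $i$ multiplies $N$, and hence $I$, by
$i$. By Lemma \ref{zarhin}, the points of $\Gamma'$ above each of the $r_u$ unipotent
points contribute at least $2\kappa/3$ in total. So $8\kappa\lambda\ge2\kappa r_u/3$,
that is, $\lambda\ge r_u/12$.\qed

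\medskip\noindent{\em Proof of Proposition \ref{rigid}.}
We begin with the vanishing. Since $\pi$ is equidimensional, $\pi^{-1}(\Sing B)$ has
codimension at least two. So there is a unique Weil divisor $D$ on $X$ which equals
$-\pi^*K_B$ over $B_{\reg}$, and it is $\Q$-Cartier. Put $\cF=R^{n-1}\pi_*\cO_X(D)$. By
(\ref{matsushita}),
\[
\cF|_{B^\circ}\simeq\Omega^{n-1}_{B^\circ}\otimes\omega_{B^\circ}^{-1}\simeq T_{B^\circ}.
\]

We claim that $\cF$ is reflexive. The argument is the duality argument of Matsushita and
Ou \cite{Ma05,Ou19}. The question is local on $B$, so we may assume $mD\sim0$ for some
$m>0$. The cyclic cover
$\widetilde X=\operatorname{Spec}\bigoplus_{i=0}^{m-1}\cO_X(iD)$ is \'etale over $X$ in
codimension one. It therefore has rational singularities and
$\omega_{\widetilde X}\simeq\cO_{\widetilde X}$. Let $g:\widetilde X\to B$ be the
projection. By Koll\'ar's theorems \cite{Ko86}, the sheaves
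$R^i=R^ig_*\cO_{\widetilde X}$ are torsion free and
$Rg_*\cO_{\widetilde X}\simeq\bigoplus_iR^i[-i]$. As $B$ is Cohen--Macaulay, Grothendieck
duality reads
\[
\bigoplus_iR\mathcal{H}om(R^i,\omega_B)[i]\simeq\bigoplus_iR^i[n-i].
\]
For $k>0$, the torsion sheaf $\mathcal{E}xt^k(R^i,\omega_B)$ is thus a summand of a
torsion free sheaf, so it vanishes. Hence each $R^i$ is maximal Cohen--Macaulay, and in
particular reflexive. The claim follows because $\cF$ is a summand of $R^{n-1}$. Since
$B\setminus B^\circ$ has codimension at least two, we conclude that $\cF\simeq T_B$.

Let $\mu:X'\to X$ be a log resolution of $(X,D)$, and let
$G=K_{X'}+\lceil\mu^*D\rceil$. As $X$ is canonical with $K_X=0$, we have
$\mu_*\cO(G)=\cO_X(D)$. The higher direct images vanish by the relative
Kawamata--Viehweg theorem. So $\cF=R^{n-1}(\pi\mu)_*\cO(G)$. Now $G-K_{X'}$ is
$\Q$-linearly equivalent to the pull-back of the ample $\Q$-divisor $-K_B$, plus a simple
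normal crossing divisor with coefficients in $[0,1)$. For such a divisor, Koll\'ar's
vanishing theorem \cite[Theorem 10.19]{Ko95} says that every $R^i(\pi\mu)_*\cO(G)$ has no
higher cohomology. Therefore $H^1(B,T_B)=0$.

We next show that every coordinate vector field $\partial$ on $S$ lifts to $\cB$ near any
point $b$. Choose $x\in\Pi^{-1}(b)$. Since $\cX\to S$ is locally trivial, $\partial$ lifts
to a vector field $\xi$ on $\cX$ near $x$. The fibre $\Pi^{-1}(b)$ has dimension
$n=\dim\cX-\dim\cB$. Cutting by $n$ general functions and taking a reduced component, we
find an irreducible germ $(\mathcal Y,x)\subset(\cX,x)$ which is finite and surjective
over $(\cB,b)$, say of degree $\kappa$. As $\cB$ is normal, the trace maps
$\cO_{\mathcal Y,x}$ to $\cO_{\cB,b}$. For $\varphi\in\cO_{\cB,b}$, set
\[
\eta(\varphi)=\frac1\kappa\operatorname{Tr}_{\mathcal Y/\cB}
\bigl(\xi(\Pi^*\varphi)|_{\mathcal Y}\bigr).
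\]
The trace is $\cO_{\cB,b}$-linear, so $\eta$ is a derivation of $\cO_{\cB,b}$. It agrees
with $\partial$ on functions coming from $S$. This is the required lift.

Integrating these local lifts shows that $\cB\to S$ is locally trivial. So the sheaf
$T_{\cB/S}$ of vertical vector fields is flat over $S$ and restricts to $T_B$ on the
central fibre. Since $H^1(B,T_B)=0$, we get $H^1(\cB,T_{\cB/S})=0$ over a small polydisc
with the same centre. There the coordinate vector fields lift globally to $\cB$. As $\cB$
is proper over $S$, their flows give an isomorphism $\cB\simeq B\times S$ near the
centre.\qed

\section{The bound given by a symplectic leaf}

In this section $X$ need not be terminal. We show that the second cohomology of $X$ is
already seen on each of its leaves, so that Theorem \ref{main} can be applied in a
smaller dimension.

\begin{thm}\label{leaf}
Let $X$ be a primitive symplectic variety with a Lagrangian fibration. If $X$ has a
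symplectic leaf of dimension $2m>0$, then $b_2(X)\le12m+16$.
\end{thm}

\begin{proof}
We may assume $t\ge5$. The dimensions of the leaves are preserved by locally trivial
deformations, so we can replace $X$ by a very general fibre of $\cX\to S$. By
(\ref{span}), whose proof uses only (C), the Hodge group of $T$ is then $SO(T)$. In
particular $T$ is irreducible and contains no nonzero Hodge class.

Let $Z$ be the normalization of the closure of the leaf. By (B) and the decomposition
theorem \cite{HP19}, it has a quasi-\'etale cover
\[
\widetilde Z=A\times Z_1\times\dots\times Z_k,
\]
where $A$ is an abelian variety and the $Z_i$ are irreducible symplectic varieties. There
are no Calabi--Yau factors, because $\widetilde Z$ is symplectic. Since
$H^1(Z_i,\Q)=0$, the second cohomology of $\widetilde Z$ is the direct sum of those of
the factors. The pull-back of $\sigma$ is a sum of symplectic forms on the factors. As
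$T$ is irreducible, it embeds as a Hodge structure in the second cohomology of every
factor of positive dimension.

If $k=0$, then $T\subset\wedge^2H^1(A,\Q)$. So $SO(T)$ is a quotient of the Hodge group
of $A$, which is a subgroup of $GL_{4m}$. This gives $t(t-1)/2\le16m^2$, hence
$b_2(X)\le6m+3$.

Suppose $k\ge1$. View each factor as a slice of $\widetilde Z$, and map it to $B$. The
class of $\sigma$ vanishes on any smooth projective variety mapping to a fibre of $\pi$,
by (A). So the general fibres of the map from a factor to $B$ are isotropic, and its
image has at least half the dimension of the factor.

The dimension of this image is the numerical dimension of the pull-back of $\ell$ to the
factor. By the K\"unneth formula, these numerical dimensions add up to the numerical
dimension of $\ell$ on $\widetilde Z$, which is at most $m$ by (B). Hence each image has
exactly half the dimension of its factor. The Stein factorization of $Z_1\to B$ is
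therefore a Lagrangian fibration.

On $Z_1$ the class $h$ is ample, while $\ell$ is nef, nonzero and not big. They span a
plane of Hodge classes in $H^2(Z_1,\Q)$, which meets the image of $T$ trivially. By
Theorem \ref{main},
\[
b_2(X)=t+2\le b_2(Z_1)\le6\dim Z_1+16\le12m+16.\qedhere
\]
\end{proof}

\end{document}
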